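\documentclass[usenatbib]{mnras}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\msun}{M_{\odot}}
\newcommand{\Mc}{M_{\rm chirp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Mass Ratio of BBHs at the Optimal Rate]
{Mass Ratio of Binary Black Holes Determined at the Optimal Rate from Events with Small False Alarm Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fit to the catalogue masses of confident gravitational-wave events has given $m_2/m_1=0.723$ for heavy binary black holes. Fits of this kind are biased by the ordering $m_2\le m_1$. With $N$ detections and the best threshold, their worst-case error falls only as $N^{-1/5}$. We construct an estimator of the same slope, and of the mean mass ratio, of the local population whose error is $O(N^{-1/3})$ for every mass-ratio distribution. It needs no population model, prior or injection campaign. We assume Gaussian noise, non-degenerate waveforms and smooth but unknown evolution with distance. We prove that no method, including hierarchical Bayesian inference, has a better worst-case exponent, even if all binaries are known to share one mass ratio. We also find the optimal exponent when nearly equal masses are rare. The results are analytic, and the estimator has not yet been applied to strain data.
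\end{abstract}

\section{Introduction}

One clue to the origin of binary black holes (BBHs) observed with gravitational waves (GWs) is how their masses are paired. For component masses $m_1\ge m_2$, the mass ratio and the chirp mass are
\begin{equation}
q=\frac{m_2}{m_1}\,,\qquad \Mc=\frac{(m_1m_2)^{3/5}}{(m_1+m_2)^{1/5}}\,.
\end{equation}
\citet[][hereafter KNN]{KNN} fitted a line through the origin to the median masses of events with false alarm rate (FAR) below $10^{-5}\,{\rm yr}^{-1}$. They obtained the slope $0.723$ for $\Mc>18\,\msun$ and associated it with Population III stars.

Recent measurements use hierarchical Bayesian inference \citep{Mandel2019}.
\citet{Flanagan2026} found that the feature near $35\,\msun$ in the fifth Gravitational-wave Transient Catalog (GWTC-5) favours equal masses (see \citealt{Fishbach2020} for an early study of pairing).
With a non-parametric model, \citet{Heinzel2026} obtained the mean values $\langle q\rangle=0.85^{+0.07}_{-0.14}$ near $10\,\msun$ and $0.83^{+0.06}_{-0.12}$ near $32\,\msun$.
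For all compact binaries in GWTC-6.0, \citet{LVK2026} found a distribution consistent with a peak at $q=1$, although the peak may lie anywhere above $0.47$.
\citet{Roy2026} showed that ordering the two masses can by itself create an apparent concentration at equal masses (see \citealt{Gerosa2025} for labelling in single events).

Less is known about how accurate such measurements can become.
\citet{Gair2023} derived a population Fisher matrix, which gives errors $\propto N^{-1/2}$ for $N$ events if a regular model with finitely many parameters is correct.
\citet{Schutz2011} and \citet{Chen2014} discussed the universal distribution $\rho^{-4}$ of the signal-to-noise ratio (SNR) $\rho$.
In the GW study closest to this one, \citet{Essick2024} noted that quiet events dominate a combined constraint when the information per event grows as $\rho^2$, but need not do so when it crosses over from $\rho^4$ to $\rho^2$. This crossover appears in our lower bound.
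In statistics, \citet{Cai2011} showed that the average absolute value of $N$ bounded Gaussian means with equal errors can be estimated only to order $\ln\ln N/\ln N$.
\citet{Delaigle2008} treated density estimation with additive errors of unequal, known size.

The mass ratio has the same kink as an absolute value. In addition, the waveform is non-linear, the SNRs are unknown, the catalogue is selected, and the population changes with distance. We are not aware of an error guarantee for any estimator of the population's mass ratio in this setting. Here we give one, together with a matching lower bound.

\section{Analysis of events with small false alarm rate}

Table~\ref{tab:events} lists the 20 heavy events of KNN. We first use them to illustrate the size of the problem. This illustration rests on a Gaussian approximation, and the theorem below does not depend on it.

\begin{table}
\caption{Events with $\Mc>18\,\msun$, evaluated from Table 1 of KNN. Here $\ell_{50}=\ln(m_1/m_2)$ uses the medians, and $\ell_{95}$ uses the upper end of the 90\% interval of $m_1$ and the lower end of that of $m_2$. The last two columns solve Eq.~(\ref{eq:fold}). For the five starred events there is no solution, since $\ell_{50}/\ell_{95}<0.344$, and we take $\tau=0$ and $\sigma=\ell_{95}/1.96$.}
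\label{tab:events}
\centering
\begin{tabular}{lcccc}
\hline
Event name & $\ell_{50}$ & $\ell_{95}$ & $\tau$ & $\sigma$\\
\hline
GW191215\_223052 & 0.319 & 0.827 & 0.92 & 0.322\\
GW190408\_181802 & 0.293 & 0.734 & 1.02 & 0.276\\
GW170104 & 0.432 & 0.906 & 1.49 & 0.289\\
GW170814 & 0.194 & 0.535 & 0.71 & 0.226\\
GW190915\_235702 & 0.286 & 0.795 & 0.67 & 0.341\\
GW190828\_063405 & 0.212 & 0.599 & 0.60 & 0.264\\
GW170809 & 0.386 & 0.845 & 1.37 & 0.281\\
GW190630\_185205 & 0.380 & 0.794 & 1.50 & 0.252\\
GW200311\_115853$^*$ & 0.211 & 0.622 & 0 & 0.317\\
GW200129\_065458$^*$ & 0.177 & 0.818 & 0 & 0.417\\
GW200112\_155838 & 0.229 & 0.636 & 0.69 & 0.271\\
GW150914 & 0.151 & 0.431 & 0.54 & 0.194\\
GW170823 & 0.309 & 0.872 & 0.60 & 0.385\\
GW190503\_185404 & 0.378 & 0.994 & 0.88 & 0.393\\
GW190727\_060333$^*$ & 0.253 & 0.781 & 0 & 0.398\\
GW200224\_222234$^*$ & 0.208 & 0.617 & 0 & 0.315\\
GW190521\_074359 & 0.262 & 0.615 & 1.18 & 0.217\\
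GW191222\_033537$^*$ & 0.262 & 0.839 & 0 & 0.428\\
GW190519\_153544 & 0.467 & 0.994 & 1.45 & 0.321\\
GW190602\_175927 & 0.472 & 1.272 & 0.80 & 0.520\\
\hline
\end{tabular}
\end{table}

Let $m_A$ and $m_B$ be the masses before ordering. Suppose that $\ell=\ln(m_A/m_B)$ is measured as $\hat\ell$ with Gaussian error $\sigma$ and a flat prior. With $\tau=|\hat\ell|/\sigma$, the $P$th posterior percentile $\ell_P$ of $|\ell|=-\ln q$ satisfies
\begin{equation}
\Phi(\ell_P/\sigma-\tau)-\Phi(-\ell_P/\sigma-\tau)=P/100\,,
\label{eq:fold}
\end{equation}
where $\Phi$ is the normal distribution function. Even for $\hat\ell=0$ the median is $q=e^{-0.674\sigma}$, which is $0.82$ for $\sigma=0.3$.

For arbitrary true mass ratios, $\sum\tau_i^2$ is a non-central $\chi^2$ variable with 20 degrees of freedom and non-centrality $\lambda=\sum\ell_i^2/\sigma_i^2$. The table gives $\sum\tau_i^2=15.6$. Equal masses predict $20\pm6$, while a common ratio $0.723$ predicts $44\pm12$. The 95\% upper limit is $\lambda\simeq8.1$, and $\sum\sigma_i^2=2.19$. The Jensen and Cauchy--Schwarz inequalities then give
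\begin{equation}
\frac1{20}\sum_i q_i\ge\exp\Big[-\frac1{20}\Big(\lambda\sum_i\sigma_i^2\Big)^{1/2}\Big]\gtrsim0.81\,,
\end{equation}
whereas the ratios tabulated by KNN average to $0.75$. This limit is only indicative: lowering every $\ell_{95}$ by 5\% gives $\sum\tau_i^2\simeq21$ and a limit of about $0.76$. In both cases the offset of the medians from $q=1$ is of the size that measurement error alone produces. The small chance probability quoted by KNN does not exclude this. It refers to the correlation of $m_1$ with $m_2$, which equal-mass binaries also have.

Next, we formulate the problem without this approximation. The whitened data of one source form a vector of fixed finite dimension,
\begin{equation}
d=\rho\,u+n\,,
\end{equation}
where $n$ is standard Gaussian noise and $u$ belongs to a compact set $S$ of unit-norm waveforms. The waveform carries all parameters other than distance, including spins and orientation. The maximum-likelihood estimates are
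\begin{equation}
\hat\rho(d)=\max_{v\in S}v\cdot d\,,\qquad \hat u(d)=\mathop{\rm arg\,max}_{v\in S}v\cdot d\,,
\end{equation}
with ties broken by any fixed rule. The catalogue may be selected from the data in any way, provided that it contains every source with $\hat\rho\ge\rho_{\rm th}$. This is how we represent a cut on the FAR.

Put $M=m_A+m_B$ and $\delta=(m_A-m_B)/M$, using detector-frame masses, so that
\begin{equation}
q=\frac{1-|\delta|}{1+|\delta|}\,,\qquad m_1=\frac M2(1+|\delta|)\,.
\label{eq:qdelta}
\end{equation}
We call a point of $S$ \emph{regular} if, near it, $S$ is a smooth embedded manifold on which $m_A$ and $m_B$ are smooth positive functions with $\nabla\delta\ne0$. This holds at an interior point where the Fisher matrix is non-singular and no physically different binary has the same waveform. The Fisher error of $\delta$, marginalized over all other parameters, is $s/\rho$ with $s=|\nabla\delta|$.

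The sources form a Poisson process with intensity
\begin{equation}
3N\rho^{-4}\,\dd\rho\;\nu_{1/\rho}(\dd u)\,,\qquad\rho\ge1\,.
\label{eq:intensity}
\end{equation}
The constant $N$ is proportional to the observing time, and hence to the expected number of detections. At fixed $u$, the variable $y=1/\rho$ is proportional to the luminosity distance. The unknown measures $\nu_y$ therefore include cosmology and all redshift evolution. The probability measure $\nu_0$ is the local population weighted by sensitive volume.

Let $W\ge0$ be a smooth window whose support is a compact set of regular points, with $W(u_*)>0$ at some equal-mass point $u_*$. The window can select a range of $\Mc$, exclude degenerate orientations, and divide out the sensitive volume. We want to determine
\begin{equation}
Q=\frac{I[wq]}{I[w]}\,,\quad I[f]=\int f\,\dd\nu_0\,,\quad w=Wm_1^{\kappa}\,,
\end{equation}
for $\kappa=0$ or $2$. The first is the mean mass ratio. The second is the least-squares slope $\langle m_1m_2\rangle/\langle m_1^2\rangle$, which equals $0.723$ for the medians of KNN.

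Near equal masses, Eq.~(\ref{eq:qdelta}) gives
\begin{equation}
w(q-Q)=\tilde w\,\big\{1-Q-[2-\kappa(1-Q)]\,|\delta|+O(\delta^2)\big\}\,,
\label{eq:kink}
\end{equation}
where $\tilde w=W(M/2)^\kappa$ is smooth and the square bracket is at least $2Q$. This kink limits a plain fit to the maximum-likelihood masses of events above a threshold $\rho_*$. For an equal-mass source, $\hat\delta=sY/\rho+O(\rho^{-2})$ with $Y$ standard normal. Since $\E|Y|=\sqrt{2/\pi}$ and $\langle1/\rho\rangle=3/(4\rho_*)$ to leading order,
\begin{equation}
1-\langle\hat q\rangle=\frac{3s}{\sqrt{2\pi}\,\rho_*}+O(\rho_*^{-2})\,.
\label{eq:naive}
\end{equation}
This bias does not decrease with $N$. If half of the binaries have $q=1$ and the rest have a fixed $q<1$, the fit has a bias of order $1/\rho_*$ and a sampling error of order $(\rho_*^3/N)^{1/2}$. The best threshold then leaves an error of order $N^{-1/5}$.

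To state what can be achieved instead, fix $0\le\alpha\le1$, an integer $k\ge1$ and a constant $L$. Let $\mathcal P(\alpha,k,L)$ consist of all populations with $I[W]\ge1/L$ such that, for $0\le y\le1$, we have $\nu_y(S)\le L$ and
\begin{align}
&\nu_y\{u\ \text{regular}:\ |\delta(u)|\le x\}\le Lx^\alpha\quad(x>0)\,,\label{eq:A1}\\
&\Big\|\nu_y-\nu_0-\sum_{m=1}^{k-1}y^m\mu_m\Big\|\le Ly^k\,.\label{eq:A2}
\end{align}
Here the $\mu_m$ are arbitrary signed measures and the norm is total variation. Equation~(\ref{eq:A2}) says that the evolution is smooth to order $k$. Equation~(\ref{eq:A1}) limits the abundance of nearly equal masses. It holds with $\alpha=1$ for a bounded density of $q$, and it is no restriction for $\alpha=0$. Below, $c$ and $C$ are positive constants that depend neither on $N$ nor on the member of $\mathcal P$.

\begin{theorem}\label{thm:main}
For fixed, sufficiently large $L$ and all large $N$,
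\begin{equation}
cN^{-\gamma}\le\inf_{\hat Q}\ \sup_{\mathcal P(\alpha,k,L)}\E|\hat Q-Q|\le CN^{-\gamma}\,,
\end{equation}
where the infimum is over all estimators and
\begin{equation}
\gamma=\min\Big\{\frac{1+\alpha}{3+\alpha},\ \frac{k}{2k+3}\Big\}\,.
\label{eq:gamma}
\end{equation}
The upper bound is attained by the estimator built from Eq.~(\ref{eq:est}), which uses neither $\alpha$ nor $L$. In particular, $\gamma=1/3$ for an unrestricted mass-ratio distribution and $k\ge3$.
\end{theorem}

The estimator measures the bias of quiet events by adding noise to louder ones, and it repeats this at every factor of two in SNR. Adding noise to expose a bias is the idea of simulation-extrapolation \citep{Cook1994}. The telescoping sum comes from multilevel Monte Carlo methods \citep{Giles2008}, where antithetic pairs \citep{Giles2014} and Richardson weights \citep{Lemaire2017} have also been used.

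Choose a smooth function $K$ supported in $[1,2]$ with $\int3x^{-4}K(x)\,\dd x=1$. For $f=w$ or $f=wq$, put
\begin{equation}
F(d)=f(\hat u(d))\,K(\hat\rho(d))\,.
\end{equation}
Draw an independent standard Gaussian vector $n_i'$ for each catalogue event $d_i$. For $R\ge r$, define
\begin{equation}
T(R,r)=\frac{R^3}{2N}\sum_i\sum_\pm F\Big(\frac{d_i}{R}\pm\sqrt{r^{-2}-R^{-2}}\;n_i'\Big)\,.
\end{equation}
The total noise in each argument has variance $r^{-2}$ per component. Thus $T(R,r)$ averages $f$ over events with SNR of order $R$, after degrading them to an SNR of order $r$.

Let $r_j=2^jN^{1/(2k+3)}$, and let $J$ be the first index with $r_J\ge N^{1/3}$. For $0\le p,p'<k$, the Lagrange weights $c_p=\prod_{p'\ne p}(1-2^{p'-p})^{-1}$ satisfy
\begin{equation}
\sum_pc_p=1\,,\qquad\sum_pc_p2^{-pm}=0\quad(1\le m<k)\,.
\label{eq:rich}
\end{equation}
For $k=3$ they are $1/3$, $-2$ and $8/3$. We estimate $I[f]$ by
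\begin{align}
\hat I[f]=\sum_{p=0}^{k-1}c_p\Big\{&T(2^pr_0,r_0)\nonumber\\
&+\sum_{j=1}^J\big[T(2^pr_j,r_j)-T(2^pr_j,r_{j-1})\big]\Big\}\,.
\label{eq:est}
\end{align}
Finally, $\hat Q$ is $\hat I[wq]/\hat I[w]$ clipped to $[0,1]$, and $\hat Q=1$ if $\hat I[w]\le0$. The prefactor $1/N$ cancels in this ratio, and the thresholds need $N$ only to within a constant factor.

The proof of the upper bound uses one property of the waveforms.

\begin{lemma}\label{lem}
Let $h=xu$ with $u\in S$ and $1/2\le x\le3$, and let
\[
V(e,e')=\tfrac12\sum_\pm F(h+e\pm e')-F(h+e)\,.
\]
Whenever $\|e\|+\|e'\|\le z$,
\begin{equation}
|V(e,e')|\le Cz^2+Cz\,\mathbf 1\{u\ \text{regular},\ |\delta(u)|\le Cz\}\,.
\label{eq:lemma}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Since $F$ is bounded, it suffices to treat $z\le\eta$ for a small fixed $\eta$. For any vector $b$, the maximizer $\hat u=\hat u(h+b)$ obeys $\hat u\cdot(h+b)\ge u\cdot(h+b)$. Hence $x\|\hat u-u\|^2/2\le(\hat u-u)\cdot b$, and so $\|\hat u-u\|\le4\|b\|$.

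Let $S'$ be a compact neighbourhood of the support of $W$ within the regular set. If $u\notin S'$ and $\eta$ is small, $F$ vanishes within distance $\eta$ of $h$.

If $u\in S'$, the maximizer lies in a small chart around $u$ and is a critical point of $v\mapsto v\cdot(h+b)$. At $b=0$ and $v=u$, the Hessian of this function is $-x$ times the metric of $S$. By the implicit function theorem, $\hat u$ and $\hat\rho$ are smooth for $\|b\|\le\eta$. Compactness makes $\eta$ and the bounds on their derivatives uniform in $x$ and $u$.

By Eq.~(\ref{eq:qdelta}), on this ball $F=F_1+F_2|\Delta|$, where $\Delta=\delta(\hat u)$ and the three functions $F_1$, $F_2$ and $\Delta$ have uniformly bounded derivatives up to second order. Thus $F$ is Lipschitz, and $|V|\le Cz$. If $|\Delta(h)|=|\delta(u)|>Cz$, then $\Delta$ has no zero within distance $z$ of $h$. In that case $F$ has bounded second derivatives there, the linear terms in $V$ cancel, and $|V|\le Cz^2$. \hfill$\square$

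\medskip
\noindent\emph{Proof of the upper bound.}
First, we remove the selection. Let $T^\circ(R,r)$ be the same sum as $T(R,r)$, taken over all sources with $R/2\le\rho\le3R$, whether detected or not. Let $\hat I^\circ$ be the corresponding version of Eq.~(\ref{eq:est}).

We have $|\hat\rho(xu+b)-x|\le\|b\|$. A source outside this band therefore contributes to $T$ only if the noise in an argument of $F$ has norm at least $1/2$. For large $N$ we have $\rho_{\rm th}\le r_0/4$, so a source inside the band is absent from the catalogue only if $\|n\|\ge R/4$. Each event has probability at most $Ce^{-cr^2}$. The expected number of sources is at most $LN$, and $R\le2^kr$ in every term. Hence $\E|T-T^\circ|\le Cr^3e^{-cr^2}$. After summation over $j$, $\E|\hat I-\hat I^\circ|$ falls faster than any power of $N$.

Second, we bound the bias. Put $\bar F_r(h)=\E F(h+n/r)$. Substituting $\rho=Rx$ in Eq.~(\ref{eq:intensity}) gives
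\begin{equation}
\E T^\circ(R,r)=\int_{1/2}^3\frac{3\,\dd x}{x^4}\int\bar F_r(xu)\,\nu_{1/(Rx)}(\dd u)\,.
\end{equation}
Let $G(r)$ be this expression with $\nu_0$ in place of $\nu_{1/(Rx)}$. Equations~(\ref{eq:A2}) and (\ref{eq:rich}) imply $\|\sum_pc_p\nu_{y/2^p}-\nu_0\|\le Cy^k$. Therefore
\begin{equation}
\sum_pc_p\,\E T^\circ(2^pr_j,r)=G(r)+O(r_j^{-k})
\end{equation}
uniformly in $r\le r_j$. The sum over $j$ telescopes to $\E\hat I^\circ=G(r_J)+O(r_0^{-k})$.

Since $F(xu)=f(u)K(x)$, replacing $\bar F_r$ by $F$ in $G$ gives exactly $I[f]$. Lemma~\ref{lem} with $e=0$ and $e'=n/r_J$, together with Eq.~(\ref{eq:A1}), bounds the change by $C(r_J^{-2}+r_J^{-1-\alpha})$. Thus
\begin{equation}
|\E\hat I^\circ-I|\le C\big(N^{-k/(2k+3)}+N^{-(1+\alpha)/3}\big)\le CN^{-\gamma}\,.
\label{eq:bias}
\end{equation}

Third, we bound the fluctuations. For a sum over a Poisson process, ${\rm Var}\sum\xi_i=\E\sum\xi_i^2$. The band at $R$ contains at most $8LNR^{-3}$ sources on average. The standard deviation of $T^\circ(2^pr_0,r_0)$ is therefore at most
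\begin{equation}
C(r_0^3/N)^{1/2}=CN^{-k/(2k+3)}\,.
\label{eq:base}
\end{equation}

The $j$th square bracket in $\hat I^\circ$ has the form $(R^3/N)\sum\xi_i$ with $R=2^pr_j$. Each $\xi$ is a difference of two values of $V$ with the same $e=n/R$. Lemma~\ref{lem} applies to both with $z=2Z/r_j$, where $Z=\|n\|+\|n'\|$ is independent of the source and has finite moments. We can thus split $\xi=\xi'+\xi''$ so that
\begin{equation}
|\xi'|\le\frac{CZ^2}{r_j^2}\,,\qquad|\xi''|\le\frac{CZ}{r_j}\,\mathbf 1\Big\{|\delta|\le\frac{CZ}{r_j}\Big\}\,,
\end{equation}
with $\xi''=0$ at non-regular points. The part made of $\xi'$ has variance at most $C/(Nr_j)$, and its standard deviations sum over $j$ to at most $CN^{-1/2}$.

By Eq.~(\ref{eq:A1}), the part made of $\xi''$ has variance at most $Cr_j^{1-\alpha}/N$ and mean absolute value at most $Cr_j^{-1-\alpha}$. Its total mean absolute deviation is at most
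\begin{equation}
C\sum_{j=1}^J\min\big\{r_j^{(1-\alpha)/2}N^{-1/2},\ r_j^{-1-\alpha}\big\}\,.
\label{eq:levels}
\end{equation}
For $\alpha<1$, the terms decrease geometrically on both sides of $r_j=N^{1/(3+\alpha)}$, and the sum is $O(N^{-(1+\alpha)/(3+\alpha)})$. For $\alpha=1$, it is $O(N^{-1/2}\ln N)$, which is of lower order than Eq.~(\ref{eq:base}). Altogether, $\E|\hat I[f]-I[f]|\le CN^{-\gamma}$.

Finally, we have
\begin{equation}
|\hat Q-Q|\le\frac{2}{I[w]}\big(|\hat I[wq]-I[wq]|+|\hat I[w]-I[w]|\big)\,.
\end{equation}
If $\hat I[w]\ge I[w]/2$, this follows from $0\le Q\le1$. Otherwise the right-hand side exceeds 1. Since $I[w]\ge c$, the upper bound follows. \hfill$\square$

\medskip
\noindent\emph{Proof of the lower bound.}
We may give the observer the data of all sources, because the catalogue is computed from them. These data form a Poisson process. For two intensities define the Hellinger distance $H$ by
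\[
H^2(\Lambda,\Lambda')=\tfrac12\int\big(\sqrt{\dd\Lambda}-\sqrt{\dd\Lambda'}\big)^2\,.
\]
It is a metric, and $H^2$ is subadditive over components of the intensities. The overlap $\int\sqrt{\dd P\,\dd P'}$ of the laws of the two processes is $e^{-H^2}$, as follows by summing over the number of points. Le Cam's two-point argument \citep[][chapter 2]{Tsybakov2009} then gives, for every estimator,
\begin{align}
\E|\hat Q-Q|+\E'|\hat Q-Q'|&\ge|Q-Q'|\int\min(\dd P,\dd P')\nonumber\\
&\ge\tfrac12|Q-Q'|\,e^{-2H^2}\,.
\label{eq:lecam}
\end{align}

Let $u(t)$ be the integral curve of $\nabla\delta/|\nabla\delta|^2$ through $u_*$. Then $\delta(u(t))=t$ and $u(t)=u_*+tv+O(t^2)$ with $\|v\|=1/s$. Fix $t_0>0$ such that $W>0$ on the curve for $|t|\le t_0$. For $t\ge0$, let $\Lambda_t$ be the data intensity of a non-evolving population divided equally between $u(t)$ and $u(-t)$. All its binaries have $q=(1-t)/(1+t)$.

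Two unit Gaussians with means a distance $a$ apart have $H^2=1-e^{-a^2/8}\le a^2/8$. Let $\tilde\Lambda_t$ be obtained by replacing $u(\pm t)$ with $u_*\pm tv$. Then
\begin{equation}
H^2(\Lambda_t,\tilde\Lambda_t)\le CNt^4\int_1^\infty\rho^{-2}\,\dd\rho=CNt^4\,.
\label{eq:curv}
\end{equation}

To compare $\tilde\Lambda_t$ with $\Lambda_0$, fix $\rho$ and put $z=\rho t/s$. The squared distance $H_z^2$ for one event is at most $z^2/8$ by subadditivity. The likelihood ratio is $\mathcal L=e^{-z^2/2}\cosh(zY)$, with $Y$ standard normal for the equal-mass source. Since $\mathcal L\ge e^{-z^2/2}$ and $\E(\mathcal L-1)^2=\cosh(z^2)-1$, for $z\le1$ we also have
\begin{equation}
H_z^2=\frac12\E\frac{(\mathcal L-1)^2}{(1+\sqrt{\mathcal L})^2}\le\frac{(\cosh1-1)\,z^4}{2(1+e^{-1/4})^2}\le\frac{z^4}{8}\,.
\end{equation}
Integration over the SNR distribution gives
\begin{equation}
H^2(\tilde\Lambda_t,\Lambda_0)\le\frac{3Nt^3}{8s^3}\int_0^\infty\frac{\min(z^2,z^4)}{z^4}\,\dd z=\frac{3Nt^3}{4s^3}\,.
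\end{equation}
With Eq.~(\ref{eq:curv}) and the triangle inequality, we obtain
\begin{equation}
H^2(\Lambda_t,\Lambda_0)\le\frac{3Nt^3}{4s^3}\big[1+O(t^{1/2})\big]\,.
\label{eq:key}
\end{equation}

We now use two pairs of populations, all of which belong to $\mathcal P(\alpha,k,L)$ for large fixed $L$ and small $\epsilon$.

The first pair does not evolve. A fraction $\epsilon^\alpha/2$ is divided equally between $u(\pm\epsilon)$ in one population and between $u(\pm2\epsilon)$ in the other. The remainder is at $u(t_0)$. Equation~(\ref{eq:key}) and the triangle inequality give $H^2\le CN\epsilon^{3+\alpha}$. For the two measures $\nu$ and $\nu'$,
\[
Q'-Q=\frac{\int w(q-Q)\,\dd(\nu'-\nu)}{\int w\,\dd\nu'}\,.
\]
The term of $\tilde w$ linear in $t$ cancels between $u(\pm t)$, so Eq.~(\ref{eq:kink}) gives $|Q'-Q|\ge c\epsilon^{1+\alpha}$. With $\epsilon=N^{-1/(3+\alpha)}$, Eq.~(\ref{eq:lecam}) yields the bound $cN^{-(1+\alpha)/(3+\alpha)}$.

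In the second pair, $\nu_y$ gives weights $1/2\pm g(y)$ to $u(t_0)$ and $1/2\mp g(y)$ to $u(t_0/2)$, where $g(y)=[\max(\epsilon-y,0)]^k/4$. The $(k-1)$th derivative of $g$ is Lipschitz uniformly in $\epsilon$, so Eq.~(\ref{eq:A2}) holds. The two intensities differ only for $\rho>1/\epsilon$, and there by a relative amount $O(\epsilon^k)$. Hence $H^2\le CN\epsilon^{2k+3}$, while $|Q-Q'|\ge c\epsilon^k$. With $\epsilon=N^{-1/(2k+3)}$ we obtain $cN^{-k/(2k+3)}$. The larger of the two bounds is $cN^{-\gamma}$. \hfill$\square$

\section{Discussion}

The limit $N^{-1/3}$ does not come from ignorance of the population. Suppose that all binaries obey $m_2=q_0m_1$, as in the relation of KNN, and that $q_0$ is the only unknown. The populations $\Lambda_0$ and $\Lambda_t$ are of this kind, and their values of $Q$ differ by $2t/(1+t)$. Equations~(\ref{eq:lecam}) and (\ref{eq:key}) with $t=N^{-1/3}$ show that every estimator errs by at least $cN^{-1/3}$ for one of them. Thus Eq.~(\ref{eq:est}) reaches, with no model, the best worst-case exponent available in this one-parameter model. A forecast $\propto N^{-1/2}$ cannot hold uniformly up to $q_0=1$.

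Equation~(\ref{eq:key}) also gives an explicit requirement for rejecting equal masses. Take any non-evolving equal-mass population on a compact set of regular points, and move each binary to $u(\pm t)$ as above. By subadditivity,
\begin{equation}
H^2\le\tfrac34\,n_{\rm res}\,[1+O(t^{1/2})]\,,\qquad n_{\rm res}=Nt^3\langle s^{-3}\rangle\,.
\end{equation}
Here $n_{\rm res}$ is the expected number of events whose own Fisher error $s/\rho$ is smaller than $t=(1-q_0)/(1+q_0)$. If a test separates the two populations with both error probabilities at most $\beta<1/2$, the Cauchy--Schwarz inequality gives $e^{-H^2}\le2\sqrt{\beta(1-\beta)}$. Therefore
\begin{equation}
n_{\rm res}\ge\frac23\,[1-O(t^{1/2})]\,\ln\frac1{4\beta(1-\beta)}\,.
\label{eq:nres}
\end{equation}
For $\beta=0.05$ and $q_0\to1$, the right-hand side is $1.1$. Quiet events cannot reveal this departure from equal masses until the catalogue is large enough that about one event resolves it at $1\sigma$ on its own.

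The restriction to small FAR adopted by KNN costs nothing in the exponent. The proof needs only $\rho_{\rm th}\le r_0/4$, so for $k=3$ the threshold may grow as $N^{1/9}$, leaving of order $N^{2/3}$ events. The plain fit is slow because one threshold has to control both bias and sampling error. In Eq.~(\ref{eq:est}), the many moderate events sample the population, and the few loud ones measure only a small correction. When nearly equal masses are rare the correction is smaller still, and the same estimator converges faster. For a bounded density of $q$, the exponent approaches $1/2$ as $k$ increases.

These results have several limitations. Theorem~\ref{thm:main} determines the exponent but not the best constant. The weights $c_p$ and the narrow SNR bands make our constant large, so we do not claim smaller error bars than those of \citet{Heinzel2026} for present catalogues. Applying Eq.~(\ref{eq:est}) requires refitting strain data with added noise, which we have not done. At present SNRs the curvature term in Eq.~(\ref{eq:curv}) need not be small, and Eq.~(\ref{eq:nres}) is then only a guide. We have neglected glitches and errors in waveforms and calibration. Regularity at equal masses generally requires waveforms with higher harmonics, since the quadrupole mode of a non-spinning binary is even in $\delta$. Lastly, $Q$ describes the local population. The high-redshift test of a Population III origin proposed by KNN has no $\rho^{-4}$ tail to draw on, and our upper bound does not cover it.

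\section{Summary and Conclusion}

We have determined how fast the slope of the $m_2$--$m_1$ relation and the mean mass ratio of local BBHs can be measured. A fit to catalogue masses at fixed FAR keeps a bias however many events are added. An approximate analysis of the 20 events behind $m_2/m_1=0.723$ indicates that this bias is large enough to account for their offset from equal masses. Tuning the threshold reduces the worst-case error only to $N^{-1/5}$.

For smoothly evolving populations, the estimator of Eq.~(\ref{eq:est}) has an error $O(N^{-1/3})$ for every mass-ratio distribution, and it uses only events with small FAR. No estimator has a better worst-case exponent. More generally, it attains the optimal exponent of Eq.~(\ref{eq:gamma}) without knowledge of how common nearly equal masses are. With the large catalogues expected from future detectors, it offers a check on hierarchical measurements of the mass ratio that does not depend on a population model.

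\section*{Data Availability}

The only data used are the masses published in Table 1 of KNN. The derived numbers were evaluated by hand, and no simulation was performed.

\end{document}
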